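\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Gh}{\widehat{\mathbb{G}}}
\newcommand{\Hh}{\widehat{\mathbb{H}}}
\newcommand{\irr}{\mathrm{Irred}(\G)}
\newcommand{\irrH}{\mathrm{Irred}(\Hq)}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tw}{T_{\mathrm{w}}}
\newcommand{\Ts}{T_{\mathrm{s}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
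\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\begin{document}

\title{\normalsize{\textbf{PROPERTY $T$ AND RELATIVE PROPERTY $T$ FOR THE VON NEUMANN ALGEBRAS OF DISCRETE QUANTUM GROUPS}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a discrete quantum group has property $T$ if and only if its von Neumann algebra has property $T$, without assuming factoriality, unimodularity or countability. It is even enough that one non-zero corner of the algebra has a weak form of property $T$. For a subgroup of a countable discrete quantum group, we show that rigidity of the inclusion of von Neumann algebras implies relative property $T$. The converse is true in the unimodular case. We show that it is false in general, by constructing a counterexample in which the subgroup is a central copy of $\Z$.
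\end{abstract}

\section{Introduction}

Connes and Jones \cite{CJ} defined property $T$ for von Neumann algebras of any type, and proved that an I.C.C. group has Kazhdan's property $T$ exactly when its von Neumann algebra does. Popa \cite{Popa} proved the analogous statement for pairs: a subgroup has relative property $T$ exactly when the corresponding inclusion of von Neumann algebras is rigid.

Property $T$ for a discrete quantum group $\Gh$ was introduced by Fima \cite{Fima}. His main theorem says that, when $L^{\infty}(\G)$ is an infinite dimensional factor, $\Gh$ has property $T$ if and only if $L^{\infty}(\G)$ is a $\mathrm{II}_{1}$ factor with property $T$. Arano, de Laat and Wahl \cite[Theorem 6.8]{AdLW}, with a proof that they credit to Vaes, extended this equivalence to all unimodular $\Gh$. In both results the condition on $L^{\infty}(\G)$ includes the existence of a trace. Other characterizations of property $T$ are due to Daws, Skalski and Viselter \cite{DSV} and to Brannan and Kerr \cite{BK}. Recently Krajczok \cite{Kra} showed that a second countable compact quantum group with inner scaling automorphisms is of Kac type. Since the automorphisms of a property $T$ factor that are close to the identity are inner, his theorem can be used to remove the trace from the hypothesis when $L^{\infty}(\G)$ is a factor with separable predual.

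Our first aim is to remove all the hypotheses. We show in Theorem \ref{Main} that an arbitrary discrete quantum group $\Gh$ has property $T$ as soon as some non-zero corner of $L^{\infty}(\G)$ has a weak form of property $T$, and that $L^{\infty}(\G)$ is then a finite von Neumann algebra with a strong form of property $T$. As a consequence, $L^{\infty}(\G)$ satisfies the original definition of Connes and Jones if and only if $\Gh$ has property $T$ and the centre of $L^{\infty}(\G)$ is finite-dimensional.

Our second aim is to decide whether this equivalence extends to pairs $\Hh\subset\Gh$, with $\Gh$ countable. One implication does: rigidity of $L^{\infty}(\Hq)\subset L^{\infty}(\G)$ always implies relative property $T$, and the converse holds when $\Gh$ is unimodular (Theorem \ref{Relative}). However, the quantum analogue of Popa's result is false in general. In Theorem \ref{Counter} we construct a discrete quantum group containing a central copy of $\Z$ which has relative property $T$, while the inclusion of von Neumann algebras fails even the weak form of rigidity. The construction starts from $SL_{3}$ over a local field. It exploits the fact that the stabilizer of a line contains an infinite subgroup with relative property $T$, whereas the stabilizer of two distinct lines is solvable.

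The plan is the following. Section 2 fixes the conventions and the forms of property $T$ that we use. Section 3 contains the positive results and the main theorem. Section 4 is devoted to the counterexample.

\section{Preliminaries}

\subsection{Notations}

Scalar products are linear in the first variable. Inclusions of von Neumann algebras and representations of $*$-algebras are unital. We write $\Tr$ for the usual trace on $\cB(\cK)$, $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm, and $\Z_{m}$ for $\Z/m\Z$.

\subsection{Compact and discrete quantum groups}

The facts below can be found in \cite[Chapter 1]{NT}. Let $\G$ be a compact quantum group with Haar state $\varphi$ and G.N.S. construction $(L^{2}(\G),\Omega)$. For $x\in\irr$ we fix a unitary representative $u^{x}=(u^{x}_{ij})$ on a Hilbert space $H_{x}$ of dimension $n_{x}$, and we omit the superscript when $x$ is fixed. The coefficients $u^{x}_{ij}$ span a Hopf $*$-algebra $\Pol(\G)$, with counit $\varepsilon$ and antipode $S$. The dual discrete quantum group $\Gh$ is called \textit{countable} if $\irr$ is countable.

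In a suitable orthonormal basis of $H_{x}$ there are positive numbers $q_{1},\ldots,q_{n_{x}}$, with $\sum_{i}q_{i}=\sum_{i}q_{i}^{-1}=:d_{x}$, such that
\begin{equation}\label{KMS}
\varphi(u_{ij}^{*}a)=(q_{i}q_{j})^{-1}\varphi(au_{ij}^{*}),\quad\text{for all}\,\,a\in L^{\infty}(\G).
\end{equation}
For $t\in\R$, the formula $u_{jk}\mapsto\delta_{jk}q_{j}^{it}$ defines a $*$-character of $\Pol(\G)$. The quantum group $\Gh$ is \textit{unimodular} when all the $q_{j}$ are equal to $1$, or equivalently when $\varphi$ is a trace. In that case the matrices $(u_{ij}^{*})$ are unitary and $S$ preserves the involution.

We identify a unitary representation of $\Gh$ on $\cK$ with a $*$-representation $\pi$ of $\Pol(\G)$ on $\cK$, and we put $U^{x}=(\pi(u^{x}_{ij}))\in\cB(H_{x}\ot\cK)$. The tensor product of two representations is $\pi*\pi'=(\pi\ot\pi')\Delta$. Given $E\subset\irr$ finite and $\delta>0$, a unit vector $\xi$ is \textit{$(E,\delta)$-invariant} if $\|U^{x}(\zeta\ot\xi)-\zeta\ot\xi\|\leq\delta\|\zeta\|$ for all $x\in E$ and $\zeta\in H_{x}$. We say that $\pi$ has \textit{almost invariant vectors} if such a vector exists for every $(E,\delta)$. Equivalently, there is a net of unit vectors with $\|\pi(a)\xi_{i}-\varepsilon(a)\xi_{i}\|\rightarrow0$ for all $a\in\Pol(\G)$.

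\subsection{Discrete quantum subgroups}

A subgroup $\Hh\subset\Gh$ is given by a subset $\irrH\subset\irr$ which contains the trivial class and is stable under contragredients and irreducible summands of tensor products. Then $\Pol(\Hq)\subset\Pol(\G)$, the Haar state of $\Hq$ is the restriction of $\varphi$, and $L^{\infty}(\Hq)\subset L^{\infty}(\G)$. The $\varphi$-preserving conditional expectation onto $L^{\infty}(\Hq)$ exists and vanishes on $u^{x}_{ij}$ for $x\notin\irrH$ (see \cite{Verg}). Any countable subset of $\irr$ is contained in a countable subgroup. A vector $\xi$ is \textit{$\Hh$-invariant} if $\pi(a)\xi=\varepsilon(a)\xi$ for all $a\in\Pol(\Hq)$.

\begin{definition}[\cite{Fima}, \cite{FMP}]
The pair $(\Gh,\Hh)$ has \textit{property $T$} if every representation of $\Gh$ with almost invariant vectors has a non-zero $\Hh$-invariant vector. When $\Hh=\Gh$ we say that $\Gh$ has property $T$.
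\end{definition}

\subsection{Property $T$ for von Neumann algebras}

A correspondence over $M$ is a Hilbert $M$-bimodule with normal actions. Following \cite{CJ}, a basic neighbourhood of $L^{2}(M)$ is specified by $\delta>0$ and finitely many $\xi_{i}\in L^{2}(M)$ and $a_{j}\in M$. It consists of the correspondences containing vectors $\eta_{i}$ such that
$$|\langle a_{j}\eta_{i}a_{k},\eta_{l}\rangle-\langle a_{j}\xi_{i}a_{k},\xi_{l}\rangle|<\delta,\quad\text{for all}\,\,i,j,k,l.$$
The algebra $M$ has \textit{property $T$ in the sense of Connes and Jones} if all the members of some neighbourhood of $L^{2}(M)$ contain $L^{2}(M)$. We say that a correspondence \textit{approximates} $L^{2}(M)$ if it belongs to every neighbourhood of $L^{2}(M)$.

For algebras with centre and for inclusions there are several variants of this definition, see \cite{AD}, \cite{Popa}. We shall work with a weak one and a strong one.

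\begin{definition}
Let $N\subset M$ be von Neumann algebras.
\begin{itemize}
\item The inclusion has \textit{property $\Tw$} if, for every correspondence $\cH$ over $M$ which approximates $L^{2}(M)$, there is a non-zero bounded $N$-bimodular map $L^{2}(N)\rightarrow\cH$.
\item The inclusion has \textit{property $\Ts$} if, for every $\kappa>0$, there are a finite set $\cF\subset M$ and $\delta>0$ with the following property. In any correspondence over $M$, a unit vector $\xi$ with $\|a\xi-\xi a\|<\delta$ for all $a\in\cF$ is at distance less than $\kappa$ from an $N$-central vector.
\end{itemize}
When $N=M$ we say that $M$ has property $\Tw$ or $\Ts$.
\end{definition}

\begin{remark}\label{Compare}
The property of Connes and Jones obviously implies $\Tw$. Suppose that $M$ has a faithful normal tracial state $\tau$. Expanding $\|a\xi-\xi a\|^{2}$, we see that a correspondence approximating $L^{2}(M)$ contains a net of unit vectors with $\|a\xi_{i}-\xi_{i}a\|\rightarrow0$ for all $a\in M$. Moreover, a non-zero $N$-central vector $\eta$ defines a normal trace on $N$. After cutting $\eta$ by a suitable central projection of $N$, this trace is non-zero and dominated by a multiple of $\tau$, and $a\mapsto a\eta$ extends to a bounded bimodular map on $L^{2}(N)$. Thus $\Ts$ implies $\Tw$. Popa's rigidity \cite{Popa} is intermediate between the two.
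\end{remark}

\begin{lemma}\label{Approx}
Let $M=L^{\infty}(\G)$, let $\cH$ be a correspondence over $M$, and let $V_{i}:L^{2}(\G)\rightarrow\cH$ be a net of right $M$-modular isometries. Put $\Phi_{i}(a)=V_{i}^{*}aV_{i}\in M$. Suppose that $\varphi\circ\Phi_{i}=\varphi$ and that $\Phi_{i}(a)\Omega\rightarrow a\Omega$ for all $a\in\Pol(\G)$. Then $\Phi_{i}(a)\rightarrow a$ strongly for all $a\in M$, and $\cH$ approximates $L^{2}(M)$.
\end{lemma}

\begin{proof}
By the Schwarz inequality the maps $a\Omega\mapsto\Phi_{i}(a)\Omega$ are contractions, so $\Phi_{i}(a)\Omega\rightarrow a\Omega$ for all $a\in M$. This gives strong convergence, since $\Omega$ is separating and $\|\Phi_{i}(a)\|\leq\|a\|$. Finally, $\langle a(V_{i}\xi)b,V_{i}\xi'\rangle=\langle\Phi_{i}(a)\xi b,\xi'\rangle$ converges to $\langle a\xi b,\xi'\rangle$.
\end{proof}

\section{Property $T$ and the Dual von Neumann Algebra}

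In this section $\Hh\subset\Gh$ are discrete quantum groups, $M=L^{\infty}(\G)$ and $N=L^{\infty}(\Hq)$.

As in \cite{Fima}, we attach a correspondence to each representation $\pi$ of $\Gh$ on $\cK$. Put $\alpha_{\pi}=(\id\ot\pi)\Delta$. By invariance of $\varphi$, the formula $Z(a\Omega\ot\xi)=\alpha_{\pi}(a)(\Omega\ot\xi)$ defines an isometry of $L^{2}(\G)\ot\cK$. It is onto because $\sum_{j}Z(u_{ij}\Omega\ot\pi(u_{lj})^{*}\xi)=u_{il}\Omega\ot\xi$. Since $\alpha_{\pi}(a)=Z(a\ot1)Z^{*}$, the map $\alpha_{\pi}$ extends to a normal $*$-homomorphism from $M$ to $M\ot\cB(\cK)$, and $(\varphi\ot\id)\alpha_{\pi}(a)=\varphi(a)1$.

\begin{notation}
We denote by $\cH_{\pi}$ the correspondence $L^{2}(\G)\ot\cK$, where $M$ acts on the left through $\alpha_{\pi}$ and on the right through its standard action on $L^{2}(\G)$.
\end{notation}

If $\pi$ has almost invariant vectors $\xi_{i}$, then $\cH_{\pi}$ approximates $L^{2}(M)$. This is Lemma \ref{Approx} for the isometries $V_{i}\zeta=\zeta\ot\xi_{i}$.

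The next lemma replaces the use of central vectors, which requires a trace. The identity (\ref{Stationary}) in its proof is also the starting point of \cite{Kra}.

\begin{lemma}\label{Density}
Suppose that there is a non-zero bounded $N$-bimodular map $V:L^{2}(N)\rightarrow\cH_{\pi}$. Then there is a non-zero positive trace class operator $\rho$ on $\cK$ such that
\begin{equation}\label{Fixed}
\rho=\frac{1}{d_{x}}\sum_{k,j}q_{j}\,\pi(u^{x}_{kj})\,\rho\,\pi(u^{x}_{kj})^{*},\quad\text{for all}\,\,x\in\irrH.
\end{equation}
If $\Hh$ is unimodular then $\rho$ commutes with $\pi(\Pol(\Hq))$.
\end{lemma}

\begin{proof}
Fix $x\in\irrH$. For $a\in N$, Eq. (\ref{KMS}) and the unitarity of $u$ give
\begin{equation}\label{Stationary}
\sum_{i,j}q_{j}\varphi(u_{ij}^{*}au_{ij})=\sum_{i}q_{i}^{-1}\varphi\Big(a\sum_{j}u_{ij}u_{ij}^{*}\Big)=d_{x}\varphi(a).
\end{equation}
For $c\in\cB(\cK)$ the operator $\Psi(c)=V^{*}(1\ot c)V$ commutes with the right action of $N$, so it belongs to $N$. The functional $\omega(c)=\varphi(\Psi(c))=\langle(1\ot c)V\Omega,V\Omega\rangle$ is normal and positive. It is non-zero because $\Omega$ is cyclic in $L^{2}(N)$. Write $\omega=\Tr(\rho\,\cdot)$. We have
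$$Vu_{ij}\Omega=\sum_{k}(u_{ik}\ot\pi(u_{kj}))V\Omega\quad\text{and}\quad\sum_{i}u_{il}^{*}u_{ik}=\delta_{lk},$$
and therefore
$$\sum_{i}\varphi(u_{ij}^{*}\Psi(c)u_{ij})=\sum_{i}\langle(1\ot c)Vu_{ij}\Omega,Vu_{ij}\Omega\rangle=\sum_{k}\omega(\pi(u_{kj})^{*}c\,\pi(u_{kj})).$$
Multiply by $q_{j}$, sum over $j$ and use Eq. (\ref{Stationary}) with $a=\Psi(c)$. This proves Eq. (\ref{Fixed}).

If $\Hh$ is unimodular then $q_{j}=1$ and $d_{x}=n_{x}$. Since $\sum_{k,j}u_{kj}^{*}u_{kj}=\sum_{k,j}u_{kj}u_{kj}^{*}=n_{x}$, we obtain
$$\sum_{k,j}\|\pi(u_{kj})\rho-\rho\pi(u_{kj})\|_{HS}^{2}=2n_{x}\Tr(\rho^{2})-2\sum_{k,j}\Tr(\rho\,\pi(u_{kj})\rho\,\pi(u_{kj})^{*}),$$
which vanishes by Eq. (\ref{Fixed}).
\end{proof}

The first case of the next proposition is due to Fima \cite{Fima} when $\Hh=\Gh$.

\begin{proposition}\label{Unimodular}
If the pair $(\Gh,\Hh)$ has property $T$, or if $N\subset M$ has property $\Tw$, then $\Hh$ is unimodular.
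\end{proposition}

\begin{proof}
Let $X$ be the operator of multiplication by the variable on $L^{2}(\R)$. The formula $\pi(u_{jk})=\delta_{jk}q_{j}^{iX}$ defines a representation of $\Gh$. Unit vectors supported near $0$ are almost invariant. Note that $q^{iX}$ has no eigenvector when $q\neq1$. This settles the first case.

In the second case, Lemma \ref{Density} gives a non-zero positive trace class operator with $\rho=\sum_{j}d_{x}^{-1}q_{j}\,q_{j}^{iX}\rho\,q_{j}^{-iX}$ for all $x\in\irrH$. This is a convex combination of operators with the same Hilbert--Schmidt norm as $\rho$. By strict convexity, each $q_{j}^{iX}$ commutes with $\rho$. It then preserves a non-zero finite-dimensional eigenspace of $\rho$, so $q_{j}=1$.
\end{proof}

To pass from invariant trace class operators to invariant vectors we take infinite tensor products. We first record how such operators behave under partial traces.

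\begin{lemma}\label{Partial}
Suppose that $\Hh$ is unimodular. Let $\pi'$ and $\pi''$ be representations on $\cK'$ and $\cK''$, and let $\rho$ be a trace class operator commuting with $(\pi'*\pi'')(\Pol(\Hq))$. Then its partial traces $\rho'\in\cB(\cK')$ and $\rho''\in\cB(\cK'')$ commute with $\pi'(\Pol(\Hq))$ and $\pi''(\Pol(\Hq))$ respectively.
\end{lemma}

\begin{proof}
Fix $x\in\irrH$ and view $U'=(\pi'(u_{ij}))$ and $U''=(\pi''(u_{ij}))$ as operators on $H_{x}\ot\cK'\ot\cK''$. The hypothesis reads $U''\rho\,U''^{*}=U'^{*}\rho\,U'$, that is,
$$\sum_{k}\pi''(u_{ik})\rho\,\pi''(u_{jk})^{*}=\sum_{k}\pi'(u_{ki})^{*}\rho\,\pi'(u_{kj}).$$
Take the partial trace over $\cK''$. Since $\sum_{k}u_{jk}^{*}u_{ik}=\delta_{ij}$, the left hand side becomes $\delta_{ij}\rho'$, and we get $\rho'=U'^{*}\rho'U'$. In the same way, the partial trace over $\cK'$ and the relation $\sum_{k}u_{kj}u_{ki}^{*}=\delta_{ij}$ give $U''\rho''U''^{*}=\rho''$.
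\end{proof}

For groups, the following criterion is due to Bekka and Valette \cite{BV} and to Jolissaint \cite{Jol}. For $\Hh=\Gh$ it follows from \cite{BK} and \cite{DSV}. We include a proof of the form that we need.

\begin{proposition}\label{Criterion}
Suppose that $\Gh$ is countable and $\Hh$ is unimodular. Assume that, for every representation $\pi$ of $\Gh$ with almost invariant vectors, some non-zero positive trace class operator commutes with $\pi(\Pol(\Hq))$. Then for every $\kappa>0$ there is a pair $(E,\delta)$ such that every $(E,\delta)$-invariant unit vector is at distance less than $\kappa$ from an $\Hh$-invariant vector. In particular $(\Gh,\Hh)$ has property $T$.
\end{proposition}

\begin{proof}
Suppose that the conclusion fails for some $\kappa$. Let $(E_{n})$ be an increasing sequence of finite sets with union $\irr$. For each $n$ there is a representation $\pi_{n}$ on $\cK_{n}$ with an $(E_{n},2^{-n})$-invariant unit vector $\eta_{n}$ whose component $\eta_{n}^{\perp}$ orthogonal to the $\Hh$-invariant vectors has norm at least $\kappa$. Consider $\pi_{n}'=\varepsilon\oplus\pi_{n}$ on $\cK_{n}'=\C e\oplus\cK_{n}$, where $\|e\|=1$. The unit vector $\xi_{n}=(e+\eta_{n})/\sqrt{2}$ is again $(E_{n},2^{-n})$-invariant.

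Let $\cL_{m}=\bigotimes_{n\geq m}(\cK_{n}',\xi_{n})$, and let $U^{x}_{n}$ be the matrix of $\pi_{n}'$, acting on $H_{x}\ot\cL_{m}$. Take a vector $\zeta\in H_{x}\ot\cL_{m}$ whose tensor components are equal to $\xi_{n}$ for all large $n$. For $n$ large enough,
$$\|U^{x}_{m}\cdots U^{x}_{n}\zeta-U^{x}_{m}\cdots U^{x}_{n-1}\zeta\|=\|U^{x}_{n}\zeta-\zeta\|\leq2^{-n}\|\zeta\|.$$
Such vectors are dense. Hence, for every $a\in\Pol(\G)$, the bounded sequence $(\pi_{m}'*\cdots*\pi_{n}')(a)$ converges strongly on $\cL_{m}$. The limit $\sigma_{m}$ is a $*$-representation, and $\sigma_{m}=\pi_{m}'*\sigma_{m+1}$. By the same estimate, $\bigotimes_{n\geq m}\xi_{n}$ is $(E_{m},2^{1-m})$-invariant.

So $\bigoplus_{m}\sigma_{m}$ has almost invariant vectors. Apply the hypothesis and compress to a suitable summand. We obtain an index $m$ and a positive operator $\rho$ on $\cL_{m}$, of trace $1$, which commutes with $\sigma_{m}(\Pol(\Hq))$. By repeated use of Lemma \ref{Partial}, its partial trace $\rho_{n}\in\cB(\cK_{n}')$ commutes with $\pi_{n}'(\Pol(\Hq))$ for every $n\geq m$. Thus $\rho_{n}e$ is $\Hh$-invariant, and it is orthogonal to $\eta_{n}^{\perp}$.

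Let $b_{n}\in\cB(\cL_{m})$ act as $\langle\,\cdot\,,\eta_{n}^{\perp}\rangle e$ on the factor $\cK_{n}'$. Then $\Tr(\rho b_{n})=\langle\rho_{n}e,\eta_{n}^{\perp}\rangle=0$. On the other hand, $\|b_{n}\|\leq1$ and $\langle b_{n}\xi_{n},\xi_{n}\rangle=\frac{1}{2}\|\eta_{n}^{\perp}\|^{2}$. Testing on vectors whose components are eventually $\xi_{n}$, we see that $b_{n}-\frac{1}{2}\|\eta_{n}^{\perp}\|^{2}$ tends weakly to $0$, and hence $\sigma$-weakly. Pairing with $\rho$ gives $\|\eta_{n}^{\perp}\|\rightarrow0$, a contradiction.
\end{proof}

In the opposite direction we use the construction of \cite{Fima}.

\begin{lemma}\label{Adjoint}
Suppose that $\Gh$ is unimodular and let $\cH$ be a correspondence over $M$. There is a representation $\pi$ of $\Gh$ on $\cH$ whose $\Hh$-invariant vectors are the $N$-central vectors, and such that
$$\|U^{x}(\zeta\ot\xi)-\zeta\ot\xi\|\leq n_{x}^{3}\,\|\zeta\|\,\max_{i,k}\|u^{x}_{ik}\xi-\xi u^{x}_{ik}\|.$$
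\end{lemma}

\begin{proof}
In Sweedler's notation, put $\pi(a)\xi=a_{(1)}\xi S(a_{(2)})$. This is a $*$-representation because $S$ is an anti-homomorphism preserving the involution. We have $\pi(u_{ij})\xi=\sum_{k}u_{ik}\xi u_{jk}^{*}$. Both assertions follow from the identities
\begin{align*}
\pi(u_{ij})\xi-\delta_{ij}\xi&=\sum_{k}(u_{ik}\xi-\xi u_{ik})u_{jk}^{*},\\
u_{ik}\xi-\xi u_{ik}&=\sum_{j}(\pi(u_{ij})\xi-\delta_{ij}\xi)u_{jk}.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{Relative}
Let $\Hh$ be a subgroup of a countable discrete quantum group $\Gh$.
\begin{enumerate}
\item If $L^{\infty}(\Hq)\subset L^{\infty}(\G)$ has property $\Tw$, then $(\Gh,\Hh)$ has property $T$.
\item If $\Gh$ is unimodular and $(\Gh,\Hh)$ has property $T$, then $L^{\infty}(\Hq)\subset L^{\infty}(\G)$ has property $\Ts$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By Proposition \ref{Unimodular}, $\Hh$ is unimodular. If $\pi$ has almost invariant vectors then $\cH_{\pi}$ approximates $L^{2}(M)$. So Lemma \ref{Density} shows that the hypothesis of Proposition \ref{Criterion} holds.

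2. The projection onto the line spanned by an $\Hh$-invariant vector commutes with $\pi(\Pol(\Hq))$, so Proposition \ref{Criterion} applies. Given $\kappa$, take the pair $(E,\delta)$ that it provides. By Lemma \ref{Adjoint}, a unit vector which commutes closely enough with the $u^{x}_{ik}$, $x\in E$, is $(E,\delta)$-invariant. It is therefore at distance less than $\kappa$ from an $N$-central vector.
\end{proof}

When $\Hh=\Gh$ the countability is automatic.

\begin{lemma}\label{Countable}
If $M$ has property $\Tw$ then $\Gh$ is countable.
\end{lemma}

\begin{proof}
By Proposition \ref{Unimodular}, $\varphi$ is a trace. For a countable subgroup $\Gh_{1}$, let $M_{1}=L^{\infty}(\G_{1})$, with conditional expectation $E_{1}$. Let $\cH_{1}=L^{2}(M)\ot_{M_{1}}L^{2}(M)$, whose scalar product is
$$\langle a\ot b,a'\ot b'\rangle=\varphi(b'^{*}E_{1}(a'^{*}a)b).$$
It contains $L^{2}(M_{1})$ as an $M_{1}$-bimodule. Every vector of $L^{2}(\G)$ has a countable Fourier expansion. So finitely many elements of $M$ and of $L^{2}(M)$ always lie in $M_{1}$ and $L^{2}(M_{1})$ for some $\Gh_{1}$. It follows that the direct sum of all the $\cH_{1}$ approximates $L^{2}(M)$. Hence one of them contains a non-zero central vector $\zeta$.

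Choose a countable subgroup $\Gh_{2}\supset\Gh_{1}$ such that $\zeta$ is in the closed span of the vectors $a\ot b$ with $a,b\in L^{\infty}(\G_{2})$. Suppose that some $x\in\irr$ is not in $\mathrm{Irred}(\G_{2})$. For $a,a'\in L^{\infty}(\G_{2})$ we have
$$E_{1}(a'^{*}u^{x}_{ij}a)=E_{1}(a'^{*}E_{2}(u^{x}_{ij})a)=0,$$
where $E_{2}$ is the expectation onto $L^{\infty}(\G_{2})$. Thus $u^{x}_{ij}\zeta$ is orthogonal to $\zeta u^{x}_{ij}$. These two vectors are equal, so $u^{x}_{ij}\zeta=0$ for all $i,j$. This contradicts the unitarity of $u^{x}$. Therefore $\Gh=\Gh_{2}$.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{Main}
For an arbitrary discrete quantum group $\Gh$, the following conditions are equivalent.
\begin{enumerate}
\item $\Gh$ has property $T$.
\item $L^{\infty}(\G)$ is a finite von Neumann algebra with property $\Ts$.
\item $L^{\infty}(\G)$ has property $\Tw$.
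\item $pL^{\infty}(\G)p$ has property $\Tw$ for some non-zero projection $p\in L^{\infty}(\G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow3$: By Proposition \ref{Unimodular}, $\Gh$ is unimodular. Let $\cH$ approximate $L^{2}(M)$. By Remark \ref{Compare}, the representation of Lemma \ref{Adjoint} has almost invariant vectors. Thus $\cH$ has a non-zero central vector, and Remark \ref{Compare} provides the required map.

$3\Rightarrow1$ and $3\Rightarrow2$: By Proposition \ref{Unimodular} and Lemma \ref{Countable}, $\Gh$ is unimodular and countable. Apply the two parts of Theorem \ref{Relative} with $\Hh=\Gh$.

$2\Rightarrow3$: The algebra $M$ is finite and has a faithful normal state, so it has a faithful normal tracial state. Apply Remark \ref{Compare}.

$3\Rightarrow4$ is trivial.

$4\Rightarrow3$: Let $\cH$ approximate $L^{2}(M)$. Replacing the approximating vectors $\eta_{i}$ by $p\eta_{i}p$, we see that $p\cH p$ approximates $L^{2}(pMp)=pL^{2}(M)p$. So there is a non-zero bounded $pMp$-bimodular map $pL^{2}(M)p\rightarrow p\cH p$. Induce it along the Morita equivalence between $pMp$ and $Mz$, where $z$ is the central support of $p$. This gives a non-zero bounded $M$-bimodular map $zL^{2}(M)\rightarrow z\cH z$, which we extend by $0$ on $(1-z)L^{2}(M)$.
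\end{proof}

In particular, a von Neumann algebra which is not finite and has a non-zero corner with property $T$ is never of the form $L^{\infty}(\G)$. The theorem also determines when the original definition of \cite{CJ} is satisfied.

\begin{corollary}
The algebra $L^{\infty}(\G)$ has property $T$ in the sense of Connes and Jones if and only if $\Gh$ has property $T$ and the centre of $L^{\infty}(\G)$ is finite-dimensional.
\end{corollary}

\begin{proof}
If $M$ has the property of Connes and Jones, then $\Gh$ has property $T$ by Theorem \ref{Main}. If the centre were infinite-dimensional, there would be non-zero central projections $z_{n}$ tending strongly to $0$. The correspondences $(1-z_{n})L^{2}(M)$ would converge to $L^{2}(M)$ without containing it.

Conversely, suppose that $\Gh$ has property $T$ and that $M$ has minimal central projections $z_{1},\ldots,z_{l}$ with sum $1$. Choose $0<\kappa<\min_{k}\varphi(z_{k})^{1/2}$, and let $(\cF,\delta)$ be given by property $\Ts$. Every $\cH$ in a small enough neighbourhood of $L^{2}(M)$ contains a unit vector $\xi$ with $\|a\xi-\xi a\|<\delta$ for $a\in\cF$ and $\|z_{k}\xi\|>\kappa$ for all $k$. So $\cH$ has a central vector $\eta$ with $z_{k}\eta\neq0$ for all $k$. By uniqueness of the trace on the factor $Mz_{k}$, the vector $z_{k}\eta$ generates a copy of $z_{k}L^{2}(M)$. Hence $\cH$ contains $L^{2}(M)$.
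\end{proof}

\section{Relative Property $T$ without Rigidity}

Theorem \ref{Main} might suggest that unimodularity can also be dropped from the second part of Theorem \ref{Relative}. We show that it cannot, even if the conclusion is weakened to $\Tw$.

The example is defined by generators and relations, which combine those of the universal quantum groups of Van Daele and Wang \cite{VDW} with those of bicrossed products (see \cite{FMP}). To prove that the relations do not collapse we need some matrices of operators.

\subsection{Biunitary matrices}

The next lemma is an elementary instance of the relations between balanced weighted graphs that appear in the work of De Commer and Yamashita \cite{DCY}.

\begin{lemma}\label{Biunitary}
Let $m,n,r,m',n',r'$ be positive integers with $mnr^{2}=m'n'r'^{2}$, and put $\theta=(mn'/nm')^{1/4}$. On a separable infinite-dimensional Hilbert space there are operators $c_{st}$, indexed by
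$$s=(x,y,i)\in\Z_{m}\times\Z_{n}\times\Z_{r}\quad\text{and}\quad t=(x',y',i')\in\Z_{m'}\times\Z_{n'}\times\Z_{r'},$$
with the following properties.
\begin{enumerate}
\item[(A)] For fixed $y$ and $x'$, the matrix $(c_{st})$ with rows $(x,i)$ and columns $(y',i')$ is unitary.
\item[(B)] For fixed $x$ and $y'$, the matrix $(\theta c_{st}^{*})$ with rows $(y,i)$ and columns $(x',i')$ is unitary.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $r=r'=1$. Let $k\geq1$, let $(L_{j})_{j\in\Z_{k}}$ be isometries with $\sum_{j}L_{j}L_{j}^{*}=1$, and let $\omega$ be a primitive $k$-th root of unity. The following four cases are immediate.
$$\begin{array}{c|cccc}
(m,n;m',n')&(k,1;k,1)&(1,k;1,k)&(k,1;1,k)&(1,k;k,1)\\\hline
c_{st}&L_{x+x'}^{*}&L_{y+y'}&k^{-1/2}\omega^{xy'}&\omega^{yx'}\\
\theta&1&1&k^{1/2}&k^{-1/2}
\end{array}$$
The tensor product of two solutions is a solution for the products of the parameters. When $mn=m'n'$ we can write
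$$(m,n;m',n')=(k_{1}k_{3},k_{2}k_{4};k_{1}k_{4},k_{2}k_{3}),\quad\text{with}\,\,k_{1}=\gcd(m,m').$$
This settles the case $r=r'=1$, after an amplification of the Hilbert space if necessary.

In general, take a solution $\tilde{c}$ for the parameters $(mr,nr,1)$ and $(m'r',n'r',1)$, which give the same $\theta$. Label its four indices by $(x,\alpha)$, $(y,\beta)$, $(x',\alpha')$ and $(y',\beta')$, with $\alpha,\beta\in\Z_{r}$ and $\alpha',\beta'\in\Z_{r'}$. Using matrix units, put
$$c_{st}=\sum_{\alpha-\beta=i}\ \sum_{\alpha'-\beta'=i'}\tilde{c}_{((x,\alpha),(y,\beta)),\,((x',\alpha'),(y',\beta'))}\ot e_{\alpha\beta}\ot e_{\alpha'\beta'}.$$
Up to permutations of rows and columns, the matrix in (A) is the direct sum over $(\beta,\alpha')$ of the matrices (A) of $\tilde{c}$ at $(y,\beta)$ and $(x',\alpha')$. Likewise, the matrix in (B) is the direct sum over $(\alpha,\beta')$ of the matrices (B) of $\tilde{c}$ at $(x,\alpha)$ and $(y',\beta')$.
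\end{proof}

\subsection{The groups}

Let $F=\mathbb{F}_{4}((\varpi))$, with $|\varpi|=1/4$. Put $G=SL_{3}(F)$ and $K=SL_{3}(\mathbb{F}_{4}[[\varpi]])$. Let $P\subset G$ be the stabilizer of the line $Fe_{1}$ and let $B$ be the group of upper triangular matrices. Since $K$ is transitive on lines, $G=KP=PK$. For $R=\mathbb{F}_{4}[\varpi^{-1}]$, consider the discrete group
$$\Sigma=\left\{\begin{pmatrix}1&v\\0&A\end{pmatrix}\,\Big|\,v\in R^{2},\ A\in SL_{2}(R)\right\}\subset P,$$
and its normal subgroup $\Sigma_{0}\simeq R^{2}$ defined by $A=1$. By a theorem of Shalom \cite[Theorem 3.4]{Sha}, the pair $(SL_{2}(R)\ltimes R^{2},R^{2})$ has relative property $T$ for every finitely generated commutative ring $R$. Apply this to the orthogonal complement of the $\Sigma_{0}$-invariant vectors, which is a subrepresentation because $\Sigma_{0}$ is normal. We obtain a finite set $\cF\subset\Sigma$ and $C>0$ such that, for every vector $\xi$ in a unitary representation of $\Sigma$,
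\begin{equation}\label{Shalom}
\sup_{g\in\Sigma_{0}}\|g\xi-\xi\|\leq C\max_{g\in\cF}\|g\xi-\xi\|.
\end{equation}

\textit{A Heisenberg group.} The function $\ell(g)=\log_{4}\max_{i,j}|g_{ij}|$ on $G$ is $K$-bi-invariant and integer valued. Let $Q$ be the free abelian group on $G/K$, with the $G$-invariant bilinear form given by $[gK,g'K]=\ell(g^{-1}g')$. Let $W=Q\times Q\times\Z$, with the product
$$(a,b,n)(a',b',n')=(a+a',b+b',n+n'+[a,b']).$$
This is a countable nilpotent group. The group $G$ acts on it by automorphisms, with open stabilizers, so the orbits of $K$ are finite. Let $o\in G/K$ be the base point and put $w_{1}=(o,0,0)$, $w_{2}=(0,o,0)$ and $z=(0,0,1)$. The element $z$ is central and fixed by $G$, and
\begin{equation}\label{Commutator}
w_{1}\,g(w_{2})\,w_{1}^{-1}\,g(w_{2})^{-1}=z^{\ell(g)},\quad\text{for all}\,\,g\in G.
\end{equation}
The function $\ell$ takes every value $m\geq0$ on $\Sigma_{0}$, as one sees by taking $v=(\varpi^{-m},0)$.

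\textit{A weighted family in $P$.} Let $\cD=K\cF K$ and $K_{P}=K\cap P$. The compact set $\cD\cap P$ is a finite disjoint union of $K_{P}$-double cosets $D_{j}$. Put
$$X_{j}=\{pK\,|\,p\in D_{j}\},\quad Y_{j}=\{Kp\,|\,p\in D_{j}\},\quad m_{j}=|X_{j}|,\quad n_{j}=|Y_{j}|.$$
Since $G=PK=KP$, the $X_{j}$ form a partition of $\cD/K$ and the $Y_{j}$ form a partition of $K\backslash\cD$. The ratio $m_{j}/n_{j}$ is a value of the modular function of $P$, hence an integer power of $4$. So $m_{j}n_{j}$ is a square, and we can choose integers $r_{j}\geq|\cF|$ such that $m_{j}n_{j}r_{j}^{2}$ does not depend on $j$. Let
$$I=\bigsqcup_{j}X_{j}\times Y_{j}\times\Z_{r_{j}}.$$
For $s=(x,y,i)$ in the $j$-th part of $I$, put $q_{s}=(m_{j}/n_{j})^{1/2}$ and choose $g_{s}\in P\cap x\cap y$. Such an element exists: if $D_{j}=K_{P}pK_{P}$, then $x=k_{1}pK$ and $y=Kpk_{2}$ with $k_{1},k_{2}\in K_{P}$, and we can take $k_{1}pk_{2}$. Since $r_{j}\geq|\cF|$, we can arrange that every element of $\cF$ is one of the $g_{s}$.

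Applying Lemma \ref{Biunitary} to each pair of parts of $I$, we obtain operators $c_{st}$, for $s,t\in I$, on a single Hilbert space $\cL$. For every $g\in\cD$, the matrices
\begin{equation}\label{Blocks}
(c_{st})_{g_{s}\in Kg,\ g_{t}\in gK}\quad\text{and}\quad\big((q_{s}/q_{t})^{1/2}c_{st}^{*}\big)_{g_{s}\in gK,\ g_{t}\in Kg}
\end{equation}
are unitary.

\subsection{The quantum group}

A locally constant function on $G$ defines an element of $C(K)$ by restriction, and we use the same symbol for both. For $w,w'\in W$, let $\chi_{w,w'}$ be the characteristic function of $\{g\in G\,|\,g(w')=w\}$.

Let $A$ be the universal unital $C^{*}$ algebra generated by a unital image of $C(K)$, a unitary representation $w\mapsto\lambda_{w}$ of $W$, and elements $u_{st}$, for $s,t\in I$, subject to the following relations.
\begin{enumerate}
\item[(R1)] The $\lambda_{w}$ commute with $C(K)$.
\item[(R2)] The matrices $u=(u_{st})$ and $v=((q_{s}/q_{t})^{1/2}u_{st}^{*})$ are unitary.
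\item[(R3)] $u_{st}f=f(g_{s}^{-1}\,\cdot\,g_{t})\,u_{st}$ for every locally constant function $f$ on $G$.
\item[(R4)] $u_{st}\lambda_{w}=\lambda_{g_{s}(w)}u_{st}$ for every $w\in W$.
\end{enumerate}

\begin{proposition}\label{Construction}
The map $C(K)\rightarrow A$ is injective. There is a compact quantum group $\G=(A,\Delta)$ such that $\Delta$ extends the comultiplication of $C(K)$ and
$$\Delta(u_{st})=\sum_{r\in I}u_{sr}\ot u_{rt},\qquad\Delta(\lambda_{w})=\sum_{w'\in W}\lambda_{w}\chi_{w,w'}\ot\lambda_{w'}.$$
The $*$-algebra $\Pol(\G)$ is generated by the locally constant functions on $K$, the $\lambda_{w}$ and the $u_{st}$. In particular $\Gh$ is countable.
\end{proposition}

\begin{proof}
We first represent $A$ on $\ell^{2}(K)\ot\cL$. Let $C(K)$ act by multiplication, let $\lambda_{w}$ act as $1$, and let $u_{st}$ act as $\tau_{st}\ot c_{st}$. Here $\tau_{st}\delta_{k}=\delta_{g_{s}kg_{t}^{-1}}$ if $g_{s}kg_{t}^{-1}\in K$, and $\tau_{st}\delta_{k}=0$ otherwise. The relations (R1), (R3) and (R4) are clear.

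To check (R2), view $u$ as a matrix over $\cB(\cL)$ indexed by $I\times K$. Its entry in row $(s,k')$ and column $(t,k)$ is $c_{st}$ if $k'^{-1}g_{s}=g_{t}k^{-1}$, and is $0$ otherwise. Grouping rows and columns according to this common value $g\in\cD$, we see that $u$ is the direct sum of the matrices on the left of (\ref{Blocks}). Similarly, the entry of $v$ is $(q_{s}/q_{t})^{1/2}c_{st}^{*}$ if $g_{s}k'=kg_{t}$, and is $0$ otherwise. So $v$ is the direct sum of the matrices on the right of (\ref{Blocks}). This proves the injectivity.

We now check that $\Delta$ respects the relations. The sum defining $\Delta(\lambda_{w})$ is finite, and it is the value at $\lambda_{w}$ of the formula $k\mapsto\lambda_{w}\ot\lambda_{k^{-1}(w)}$, where $k\in K$ is the variable of the first leg. Hence $w\mapsto\Delta(\lambda_{w})$ is a unitary representation commuting with $C(K)\ot C(K)$. The relation (R2) is preserved because the images of $u$ and $v$ are $u_{12}u_{13}$ and $v_{12}v_{13}$.

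For (R3), note that on any compact subset of $G\times G$ the function $(g,g')\mapsto f(gg')$ is a finite sum of products of locally constant functions. Moving $u_{sr}\ot u_{rt}$ past $\Delta(f)$ therefore replaces this function by $(g,g')\mapsto f(g_{s}^{-1}gg_{r}\,g_{r}^{-1}g'g_{t})$. This is $\Delta(f(g_{s}^{-1}\,\cdot\,g_{t}))$ for every $r$, as required.

For (R4), the relation (R3) gives $u_{sr}\chi_{w,w'}=\chi_{g_{s}(w),g_{r}(w')}u_{sr}$. Thus
$$\Delta(u_{st})\Delta(\lambda_{w})=\sum_{r,w'}\lambda_{g_{s}(w)}\chi_{g_{s}(w),g_{r}(w')}u_{sr}\ot\lambda_{g_{r}(w')}u_{rt}=\Delta(\lambda_{g_{s}(w)})\Delta(u_{st}).$$

For each $K$-orbit in $W$, the matrix $(\lambda_{w}\chi_{w,w'})$ indexed by this orbit is a unitary corepresentation whose entrywise adjoint is also unitary. Moreover $\lambda_{w}=\sum_{w'}\lambda_{w}\chi_{w,w'}$. These matrices, the irreducible representations of $K$ and the matrix $u$ form a countable family of unitary corepresentations. Their entrywise adjoints are invertible and their coefficients generate $A$. It follows that $\Delta$ is coassociative, that $(A,\Delta)$ is a compact quantum group, and that these coefficients generate $\Pol(\G)$ as a $*$-algebra (see \cite[Chapter 1]{NT}).
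\end{proof}

Let $\sigma$ be the unitary representation of $W\rtimes G$ on $\ell^{2}(W)$ given by $\sigma(w)\delta_{w'}=\delta_{ww'}$ and $\sigma(g)\delta_{w'}=\delta_{g(w')}$. The formulas
\begin{equation}\label{PiZero}
\pi_{0}(f)=f(1),\qquad\pi_{0}(\lambda_{w})=\sigma(w),\qquad\pi_{0}(u_{st})=\delta_{st}\sigma(g_{s})
\end{equation}
respect the relations, so they define a representation of $\Gh$. The unitary $\lambda_{z}$ is central in $A$ and satisfies $\Delta(\lambda_{z})=\lambda_{z}\ot\lambda_{z}$. It has infinite order because $\sigma(z)$ has infinite order. It therefore generates a subgroup $\Hh\simeq\Z$ of $\Gh$.

\begin{proposition}\label{HasT}
The pair $(\Gh,\Hh)$ has property $T$.
\end{proposition}

\begin{proof}
Let $\pi$ be a representation with almost invariant vectors and let $\kappa>0$. The counit is equal to $1$ on $\lambda_{w_{1}}$, $\lambda_{w_{2}}$, $u_{ss}$ and $u_{ss}^{*}$. Choose a unit vector $\xi$ which is moved by at most $\kappa$ by each of these finitely many elements.

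Let $\psi$ be the state of the full $C^{*}$ algebra $C^{*}(W)$ with $\psi(w)=\langle\pi(\lambda_{w})\xi,\xi\rangle$. By (R4), we have $u_{ss}\lambda(a)=\lambda(g_{s}(a))u_{ss}$ for all $a\in C^{*}(W)$. Hence $\|\psi\circ g_{s}-\psi\|\leq2\kappa$ for all $s$. In particular $\|\psi\circ g-\psi\|\leq2\kappa$ for $g\in\cF$.

The discrete group $\Sigma$ acts on $C^{*}(W)^{**}$. By \cite{Haa}, it has a unitary representation on the standard form of this algebra which permutes the positive vectors $\xi_{\psi}$ representing the normal states, and
$$\|\xi_{\psi}-\xi_{\psi'}\|^{2}\leq\|\psi-\psi'\|\leq2\|\xi_{\psi}-\xi_{\psi'}\|.$$
Using Eq. (\ref{Shalom}), we get $\|\psi\circ g-\psi\|\leq2C\sqrt{2\kappa}$ for all $g\in\Sigma_{0}$. Therefore
$$\|\pi(\lambda_{g(w_{2})})\xi-\xi\|^{2}=2-2\,\mathrm{Re}\,\psi(g(w_{2}))\leq\kappa^{2}+4C\sqrt{2\kappa},\quad\text{for all}\,\,g\in\Sigma_{0}.$$
By Eq. (\ref{Commutator}), for every $m\geq0$,
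$$\|\pi(\lambda_{z})^{m}\xi-\xi\|\leq2\kappa+2\big(\kappa^{2}+4C\sqrt{2\kappa}\big)^{1/2}.$$
For small $\kappa$ this is at most $1/2$. The mean ergodic theorem then gives a non-zero vector fixed by $\pi(\lambda_{z})$.
\end{proof}

\begin{theorem}\label{Counter}
There is a countable discrete quantum group $\Gh$ with a subgroup $\Hh\simeq\Z$, generated by a central group-like unitary $\lambda_{z}$, such that:
\begin{enumerate}
\item the pair $(\Gh,\Hh)$ has property $T$;
\item the inclusion $L^{\infty}(\Hq)\subset L^{\infty}(\G)$ does not have property $\Tw$;
\item there is a sequence of normal unital completely positive maps $\Phi_{n}$ on $L^{\infty}(\G)$, preserving the Haar state and converging pointwise strongly to the identity, with $\lim_{m\rightarrow\infty}\|\Phi_{n}(\lambda_{z}^{m})\|=0$ for every $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take the pair constructed above, so 1 is Proposition \ref{HasT}. Put $M=L^{\infty}(\G)$. By Proposition \ref{Construction}, the dual of $K$ is a subgroup of $\Gh$. So $\varphi$ restricts to the Haar measure of $K$, and $L^{\infty}(K)\subset M$. By Eq. (\ref{KMS}), $L^{\infty}(K)$ lies in the centralizer of $\varphi$. Passing to bounded pointwise limits, we see that (R3) holds in $M$ for all bounded Borel functions on $G$.

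We shall show that the correspondence $\cH_{\pi_{0}}$ associated with (\ref{PiZero}) approximates $L^{2}(M)$. Its left action $\alpha=\alpha_{\pi_{0}}$ is given by
$$\alpha(f)=f\ot1,\qquad\alpha(u_{st})=u_{st}\ot\sigma(g_{t}),\qquad\alpha(\lambda_{w})=\sum_{w'}\lambda_{w}\chi_{w,w'}\ot\sigma(w').$$

The second countable locally compact group $W\rtimes B$ is solvable, hence amenable. Push a Reiter sequence forward to the homogeneous space $W=(W\rtimes B)/B$ and take square roots. We obtain unit vectors $\eta_{n}\in\ell^{2}(W)$ with $\|\sigma(\gamma)\eta_{n}-\eta_{n}\|\rightarrow0$ for every $\gamma\in W\rtimes B$.

The group $P$ is transitive on the lines different from $Fe_{1}$. So there is a Borel map $p:G\setminus P\rightarrow P$ such that $p(g)Fe_{2}=g^{-1}Fe_{1}$. Put $\xi_{n}(g)=\sigma(p(g))\eta_{n}$ for $g\notin P$, and $\xi_{n}(g)=\eta_{n}$ for $g\in P$. Let $g\notin P$ and $p_{1},p_{2}\in P$. The element $p(g)^{-1}p_{2}\,p(p_{1}gp_{2})$ stabilizes both $Fe_{1}$ and $Fe_{2}$, so it belongs to $B$. Since $W$ is normal in $W\rtimes G$, we conclude that
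\begin{equation}\label{Sections}
\|\sigma(p_{2})\xi_{n}(p_{1}gp_{2})-\xi_{n}(g)\|\rightarrow0\quad\text{and}\quad\|\sigma(w)\xi_{n}(g)-\xi_{n}(g)\|\rightarrow0
\end{equation}
for all $g\notin P$, $p_{1},p_{2}\in P$ and $w\in W$.

Given a bounded Borel map $\xi:G\rightarrow\ell^{2}(W)$, let $\xi^{w}\in L^{\infty}(K)$ be the restrictions of its coordinates. Define a right $M$-modular operator by
$$V(\xi):L^{2}(\G)\rightarrow\cH_{\pi_{0}},\qquad V(\xi)\zeta=\sum_{w\in W}\xi^{w}\zeta\ot\delta_{w}.$$
Then $V(\xi)^{*}V(\xi)$ is the function $k\mapsto\|\xi(k)\|^{2}$ in $L^{\infty}(K)$. The relations (R1) and (R3) give $\alpha(f)V(\xi)=V(\xi)f$ and
\begin{align*}
\alpha(u_{st})V(\xi)&=V\big(g\mapsto\sigma(g_{t})\xi(g_{s}^{-1}gg_{t})\big)\,u_{st},\\
\alpha(u_{st}^{*})V(\xi)&=V\big(g\mapsto\sigma(g_{t}^{-1})\xi(g_{s}gg_{t}^{-1})\big)\,u_{st}^{*},\\
\alpha(\lambda_{w})V(\xi)&=V\big(g\mapsto\sigma(g^{-1}(w))\xi(g)\big)\,\lambda_{w}.
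\end{align*}
Consider the isometries $V_{n}=V(\xi_{n})$. Recall that $g_{s},g_{t}\in P$, and note that $K\cap P$ is a null set in $K$. By Eq. (\ref{Sections}) and dominated convergence, $\alpha(a)V_{n}-V_{n}a\rightarrow0$ strongly when $a$ is one of the generators of $\Pol(\G)$ or the adjoint of one of them. The elements $a$ with this property form an algebra, because
$$\alpha(ab)V_{n}-V_{n}ab=\alpha(a)(\alpha(b)V_{n}-V_{n}b)+(\alpha(a)V_{n}-V_{n}a)b.$$
Hence the normal unital completely positive maps $\Phi_{n}(a)=V_{n}^{*}\alpha(a)V_{n}$ satisfy $\Phi_{n}(a)\rightarrow a$ strongly for $a\in\Pol(\G)$.

These maps preserve $\varphi$. Indeed, we have $\alpha(f)=f\ot1$ for $f\in L^{\infty}(K)$, we have $(\varphi\ot\id)\alpha=\varphi(\cdot)1$, and the $\xi_{n}^{w}$ are in the centralizer of $\varphi$. Therefore
\begin{align*}
\varphi(\Phi_{n}(a))&=\sum_{w,w'}\big\langle\alpha\big((\xi_{n}^{w'})^{*}a\,\xi_{n}^{w}\big)(\Omega\ot\delta_{w}),\Omega\ot\delta_{w'}\big\rangle\\
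&=\sum_{w}\varphi\big((\xi_{n}^{w})^{*}a\,\xi_{n}^{w}\big)=\varphi\Big(a\sum_{w}|\xi_{n}^{w}|^{2}\Big)=\varphi(a).
\end{align*}
By Lemma \ref{Approx}, $\Phi_{n}$ converges pointwise strongly to the identity on $M$, and $\cH_{\pi_{0}}$ approximates $L^{2}(M)$.

The unitary $\pi_{0}(\lambda_{z})=\sigma(z)$ is a multiple of the bilateral shift, so it commutes with no non-zero positive trace class operator. By Lemma \ref{Density}, there is no non-zero bounded $L^{\infty}(\Hq)$-bimodular map from $L^{2}(\Hq)$ to $\cH_{\pi_{0}}$. This proves 2. Finally, $\sigma(z)$ commutes with $\sigma(G)$, so
$$\Phi_{n}(\lambda_{z}^{m})=\langle\sigma(z)^{m}\eta_{n},\eta_{n}\rangle\,\lambda_{z}^{m}.$$
The coefficient tends to $0$ as $m\rightarrow\infty$, which proves 3.
\end{proof}

\end{document}
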